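\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\g{\mathfrak g}
\newcommand\A{\mathcal A}
\newcommand\HH{\mathcal H}
\newcommand\ME{\mathcal M_{<\infty}}
\newcommand\BM{\overline M}
\newcommand\om{\omega}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\eps{\varepsilon}
\newcommand\lam{\lambda}
\newcommand\dd{\partial}
\newcommand\lan{\langle}
\newcommand\ran{\rangle}
\newcommand\sub{\subseteq}
\newcommand\wo{\setminus}
\newcommand\loc{{\operatorname{loc}}}
\newcommand\im{\operatorname{im}}
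\newcommand\diam{\operatorname{diam}}
\newcommand\An{\operatorname{An}}
\newcommand\pr{\operatorname{pr}}

\title[Bubbling with singular symplectic quotient]{Bubbling for Vortices over the Plane with Singular Symplectic Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact connected Lie group $G$ act on a symplectic manifold $M$ with moment map $\mu$. We prove that a sequence of vortices on the plane subconverges to a genus 0 stable map whenever its energies are bounded and its images stay in a compact set. Nothing is assumed about $M$ or about the action. In particular, $0$ may be a singular value of $\mu$. The limit consists of vortices, holomorphic spheres in $M$, and holomorphic spheres in the stratified space $\mu^{-1}(0)/G$.

This removes the freeness, properness and asphericity hypotheses from Ziltener's bubbling theorem. An example shows that his remaining hypothesis, convexity at infinity, cannot simply be omitted. The main tool is an isoperimetric inequality for the invariant symplectic action that allows arbitrary stabilizers.
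\end{abstract}

\maketitle
\tableofcontents

\section{Main result}\label{sec:main}

Throughout this article a compact connected Lie group $G$, with Lie algebra $\g$, acts on a connected symplectic manifold $(M,\om)$ without boundary, with an equivariant moment map $\mu$. We identify $\g^*$ with $\g$ by an invariant inner product, and write $L_x:\g\to T_xM$ for the infinitesimal action. Our sign convention is $\om(L_x\xi,\cdot)=\lan d\mu(x)\cdot,\xi\ran$. We also fix an invariant $\om$-compatible almost complex structure $J$. The metric $\om(\cdot,J\cdot)$ gives distance functions $d$ on $M$ and $\bar d$ on $M/G$. The symplectic quotient is the subset $\BM:=\mu^{-1}(0)/G$ of $M/G$.

Let $\om_0$ be the standard area form on $\C$. A \emph{vortex} (on the plane) is a pair $w=(A,u)\in\Omega^1(\C,\g)\times C^\infty(\C,M)$ that solves the equations of Cieliebak--Gaio--Salamon \cite{CGS} and Mundet i Riera \cite{Mu},
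\begin{equation}\label{eq:vort}
\bar\dd_{J,A}(u)=0,\qquad F_A+(\mu\circ u)\,\om_0=0.
\end{equation}
Here $\bar\dd_{J,A}(u)$ is the antilinear part of $d_Au:=du+L_uA$. A gauge transformation $g:\C\to G$ acts by $g^*w:=(g^{-1}Ag+g^{-1}dg,\,g^{-1}u)$. The induced map $\bar u:\C\to M/G$ and the \emph{energy density} $e_w:=\frac12|d_Au|^2+|\mu\circ u|^2$ are gauge invariant. By \cite[Proposition 3.1]{CGS},
\begin{equation}\label{eq:en id}
e_w\,\om_0=u^*\om-d\lan\mu\circ u,A\ran.
\end{equation}
We put $E(w,X):=\int_Xe_w\,\om_0$ and $E(w):=E(w,\C)$. We denote by $\ME$ the set of vortices of finite energy whose image $u(\C)$ has compact closure.

The quantum Kirwan map proposed by Salamon and Ziltener counts gauge classes in $\ME$, so one needs to know how such vortices degenerate. Ziltener \cite[Theorem 1]{Zi2}, \cite[Theorem 3]{Zi3} proved that sequences of bounded energy subconverge to stable maps, under three hypotheses:
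\begin{enumerate}[(a)]
\item $G$ acts freely on $\mu^{-1}(0)$, and $\mu$ is proper.
\item $(M,\om)$ is aspherical, i.e., $\om$ vanishes on $\pi_2(M)$.
\item $M$ is \emph{convex at $\infty$}: there is a smooth proper invariant function $\Phi:M\to[0,\infty)$ such that, outside a compact set,
\[\nabla^2\Phi(v,v)+\nabla^2\Phi(Jv,Jv)\geq0\quad\forall v\in T_xM,\qquad d\Phi\big(JL_x\mu(x)\big)\geq0.\]
\end{enumerate}
Hypothesis (a) excludes, for instance, every GIT quotient with strictly semistable points. In general the stabilizers on $\mu^{-1}(0)$ have positive dimension, and $\BM$ is only a stratified space. Our main result needs none of the three hypotheses. Stable maps and convergence are defined in Section \ref{sec:stable}.

\begin{thm}[Bubbling]\label{thm:bubb}
Let $k\geq0$. For $\nu\in\mathbb N$ let $w_\nu=(A_\nu,u_\nu)\in\ME$, and let $z_1^\nu,\ldots,z_k^\nu\in\C$ be distinct points. If $k=0$, assume that $E(w_\nu)>0$. Then the following are equivalent.
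\begin{enumerate}[(i)]
\item Along some subsequence, the energies $E(w_\nu)$ are bounded and the images $u_\nu(\C)$ lie in a fixed compact subset of $M$.
\item Some subsequence of $(w_\nu,z_0^\nu:=\infty,z_1^\nu,\ldots,z_k^\nu)$ converges to a genus 0 stable map of vortices, holomorphic spheres in $\BM$, and holomorphic spheres in $M$, with $k+1$ marked points.
\end{enumerate}
\end{thm}

Thus for every closed Hamiltonian $G$-manifold a bound on the energy is enough. More generally, we have the following.

\begin{cor}[Convex targets]\label{cor:convex}
Suppose that $M$ is convex at $\infty$ and $\mu^{-1}(0)$ is compact. Then every sequence as in Theorem \ref{thm:bubb} with $\sup_\nu E(w_\nu)<\infty$ has a subsequence that converges to a stable map.
\end{cor}

It is natural to ask whether (c) can be dropped as well, if $\mu$ is proper. It cannot, even in the presence of (a) and (b).

\begin{prop}[Escape to infinity]\label{prop:escape}
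Let $G:=S^1$ act on the first factor of $M:=\C^2\times T^2$ by scalar multiplication, with the standard symplectic form and $\mu(x,y):=\frac i2(1-|x|^2)$. There are an invariant compatible $J$ and vortices $w_\nu\in\ME$ of energy $\pi$, such that $|\mu(u_\nu(0))|\to\infty$. In particular, no subsequence converges to a stable map.
\end{prop}

The known proofs of bubbling rest on a mean value inequality for $e_w$ that holds at all scales. It is derived from a bound $|\xi|\leq C|L_x\xi|$ on $\mu^{-1}(0)$, and at a singular level it is not to be expected. For example, let $S^1$ act on $\C^2$ with weights $(1,-1)$ and $\mu(0)=0$. Then $z\mapsto[\sqrt z,\sqrt z]$ is a holomorphic curve in $\BM$ whose energy density is $1/(2|z|)$.

We therefore use only integral estimates at large scales. They come from the isoperimetric inequality of Theorem \ref{thm:iso}, which is proved by iterating a loop until its holonomy is almost trivial. The inequality has an error term, which contributes $\rho^{-2}$ on a circle of radius $\rho$. This is summable over the dyadic scales $\rho\geq1$. An induction over these scales gives equicontinuity in $M/G$, and shows that necks carry neither energy nor length. To identify the limit of a rescaled sequence, we apply the similarity principle to invariant polynomials in the directions normal to a stratum.

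\subsection*{Related work and remarks}
Gaio and Salamon \cite{GS} found the three types of bubbles in their study of the adiabatic limit. Woodward \cite{Wo}, building on Ziltener's work, described the compactification with spheres in $M$, for compact $M$ and a locally free action on $\mu^{-1}(0)$. Chen, Wang and Wang \cite{CWW} determined the asymptotics of a single vortex when $0$ is a regular value. Wang and Xu \cite{WX} treated Lagrangian boundary conditions for free actions. In all of these works $0$ is a regular value of $\mu$. The main new content of Theorem \ref{thm:bubb} is the singular case.

The compactness theorems of Mundet i Riera \cite{Mu}, Mundet i Riera--Tian \cite{MT} and Ott \cite{Ott} concern closed or nodal surfaces, and no spheres in $\BM$ occur there. Our treatment of scales smaller than one reproves a local form of Ott's result. The closest work on singular quotients that we know of is by Doan \cite{Do}. He studied the adiabatic limit for linear circle actions with weights of both signs, using complex gauge transformations. These are not available for a non-integrable $J$.

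The use of an invariant action functional and an isoperimetric inequality is due to Gaio--Salamon \cite{GS} and Ziltener \cite{Zi1}. Passing to a multiple cover of a loop is the usual device for finite stabilizers. The similarity principle goes back to Carleman, see \cite{FHS}. Adding marked points to the domain is a standard technique in Gromov compactness. Our stable maps are modelled on those of \cite{Zi2,Zi3,Wo}.

We point out two limitations. First, we show that a limit sphere in $\BM$ stays in one stratum outside a closed \emph{countable} set. We do not know whether this set is always finite (see Remark \ref{rmk:F}). Second, our stable maps record neither holonomy at the nodes, as orbifold stable maps do, nor an equivariant homology class. At a singular level even the flux of a single vortex need not be quantized \cite{Sch}.

\subsection*{Organization}
Section \ref{sec:stable} contains the definitions. The isoperimetric inequality and the estimates on disks and annuli are proved in Section \ref{sec:ends}. In Section \ref{sec:comp} they are applied to a sequence of vortices at one scale. Theorem \ref{thm:bubb} is proved in Section \ref{sec:proof}, and Corollary \ref{cor:convex} and Proposition \ref{prop:escape} in Section \ref{sec:convex}. The two appendices collect local results and are independent of Sections \ref{sec:ends}--\ref{sec:convex}.

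\section{Stable maps of vortices and holomorphic spheres}\label{sec:stable}

\subsection{Stable maps}
The \emph{strata} of $\BM$ are the connected components of its orbit type subsets. We use the following facts from Sjamaar--Lerman \cite[Section 2]{SL}. The strata form a locally finite partition of $\BM$ into symplectic manifolds $(\bar S,\bar\om)$. The preimage $S\sub\mu^{-1}(0)$ of $\bar S$ is a submanifold of $M$, and $\om|_S$ is the pullback of $\bar\om$. For $x\in S$ there is an orthogonal splitting
\begin{equation}\label{eq:split}
T_xM=\im L_x\oplus J\im L_x\oplus\HH_x\oplus N_x,\qquad T_xS=\im L_x\oplus\HH_x,
\end{equation}
where $\HH_x$ consists of the vectors in $(\im L_x+J\im L_x)^\perp$ that are fixed by the stabilizer of $x$. The spaces $\HH_x$ and $N_x$ are $J$-invariant, and $\ker d\mu(x)=(J\im L_x)^\perp$. Through $\HH_x\cong T_{Gx}\bar S$, each stratum inherits an $\bar\om$-compatible almost complex structure $\bar J$. We identify $S^2$ with $\C\cup\{\infty\}$.

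\begin{defi}\label{defi:sphere}
A \emph{holomorphic sphere in $\BM$} is a continuous map $f:S^2\to\BM$ with the following property. There is a closed countable set $F\sub S^2$ such that $f|_{S^2\wo F}$ is a smooth $\bar J$-holomorphic map into a single stratum, with finite energy. Its energy density on $\C\wo F$ is $e_f:=\frac12|df|^2$.
\end{defi}

\begin{rmk}\label{rmk:F}
A nonempty closed countable subset of $S^2$ has an isolated point. Hence, by removal of singularities, Definition \ref{defi:sphere} gives the usual smooth spheres if $G$ acts freely on $\mu^{-1}(0)$. If $M$ is closed and K\"ahler, then $\BM$ is a complex space in which the closures of the strata are analytic \cite{Sj}. In that case $f$ is a holomorphic map into this space, and $F$ can be taken to be finite.
\end{rmk}

\begin{prop}[Continuity at $\infty$]\label{prop:infty}
For $w=(A,u)\in\ME$, the map $\bar u$ extends continuously to $S^2$, and $\bar u(\infty)\in\BM$.
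\end{prop}

This is proved in Section \ref{sec:ends}. In a rooted tree we denote the parent of a vertex $\be$ by $\be'$.

\begin{defi}\label{defi:stable}
A \emph{(genus 0) stable map with $k+1$ marked points} consists of
\begin{itemize}
\item a finite rooted tree $T=T_\infty\sqcup T_1\sqcup T_0$, with root $\al_0\in T_\infty\cup T_1$, such that the children of vertices in $T_\infty$ lie in $T_\infty\cup T_1$, and all other children lie in $T_0$;
\item a holomorphic sphere $\bar u_\al$ in $\BM$ for $\al\in T_\infty$, a vortex $(A_\al,u_\al)\in\ME$ for $\al\in T_1$, and a $J$-holomorphic map $u_\al:S^2\to M$ for $\al\in T_0$;
\item for every $\be\neq\al_0$ a \emph{nodal point} $z_\be\in\C$ on the vertex $\be'$;
\item the marked point $z_0=\infty$ on $\al_0$, and for $i=1,\ldots,k$ a marked point $z_i\in\C$ on a vertex $\al_i\in T_1\cup T_0$.
\end{itemize}
We write $\bar u_\al:S^2\to M/G$, $e_\al$ and $E_\al$ for the induced map, the energy density and the energy of the component $\al$. We write $Z_\al\sub\C$ for the set of nodal points on $\al$. The following conditions are required.
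\begin{enumerate}[(i)]
\item {\bf(Special points)} The nodal and marked points on each vertex are distinct.
\item {\bf(Connectedness)} We have $\bar u_\be(\infty)=\bar u_{\be'}(z_\be)$ for all $\be\neq\al_0$. If $\be\in T_0$, then even $u_\be(\infty)=u_{\be'}(z_\be)$.
\item {\bf(Stability)} If $E_\al=0$, then $\al$ carries at least one special point in $\C$ if $\al\in T_1$, and at least two otherwise.
\end{enumerate}
\end{defi}

\subsection{Convergence to a stable map}
\begin{defi}\label{defi:conv}
A sequence $(w_\nu,\infty,z_1^\nu,\ldots,z_k^\nu)$ \emph{converges} to a stable map if there are maps $\phi_\al^\nu(z)=r_\al^\nu z+c_\al^\nu$, with $r^\nu_\al>0$ and $c_\al^\nu\in\C$, such that the following conditions hold.
\begin{enumerate}[(i)]
\item We have $r_\al^\nu\to\infty$ for $\al\in T_\infty$, $r_\al^\nu=1$ for $\al\in T_1$, and $r_\al^\nu\to0$ for $\al\in T_0$. For $\be\neq\al_0$, the maps $(\phi_{\be'}^\nu)^{-1}\circ\phi_\be^\nu$ converge to the constant $z_\be$, locally uniformly on $\C$. For $i\geq1$, we have $(\phi_{\al_i}^\nu)^{-1}(z_i^\nu)\to z_i$.
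\item For $\al\in T_\infty$ we have $\bar u_\nu\circ\phi_\al^\nu\to\bar u_\al$, locally uniformly on $\C\wo Z_\al$.
\item For $\al\in T_1$ there are gauge transformations $g_\al^\nu$ such that $(\phi_\al^\nu)^*(g_\al^\nu)^*A_\nu\to A_\al$, locally uniformly on $\C$, and
\[\big((g_\al^\nu)^{-1}u_\nu\big)\circ\phi_\be^\nu\to u_\be\quad\text{in }C^1_\loc(\C\wo Z_\be),\]
for $\be=\al$ and for every descendant $\be$ of $\al$.
\item For all $\al\in T$ we have $(r_\al^\nu)^2e_{w_\nu}\circ\phi_\al^\nu\to e_\al$ in $L^1_\loc(\C\wo Z_\al)$. Moreover, $E(w_\nu)\to\sum_\al E_\al$.
\item We have $\bar u_\nu(\infty)\to\bar u_{\al_0}(\infty)$, and $\bar u_\nu(S^2)\to\bigcup_\al\bar u_\al(S^2)$ in the Hausdorff distance.
\end{enumerate}
\end{defi}

\begin{rmk}
Suppose that (a), (b) and (c) hold and that the marked points stay apart. Then $T_0$ is empty, and the limit is a stable map in the sense of \cite{Zi2}. By (iv), no energy concentrates outside the nodal points. Hence \cite[Proposition 18]{Zi2} upgrades (ii) and (iii), along a subsequence, to the $C^1$- and $C^\infty$-convergence used there. In this way Corollary \ref{cor:convex} recovers Ziltener's theorem.
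\end{rmk}

\section{Energy concentration near ends}\label{sec:ends}

In Sections \ref{sec:ends}--\ref{sec:proof} we fix a compact invariant set $K\sub M$ and consider only vortices with image in $K$. Constants may depend on $K$, but not on the vortex. We denote open disks by $B_r(z)$, and put $\An_z(r,R):=\{z'\in\C\,|\,r\leq|z'-z|\leq R\}$. This section is devoted to the following two results. They hold for all sufficiently small $\ga\in(0,\frac12]$ and $\eps_0\in(0,1]$.

\begin{prop}[Small energy on a disk]\label{prop:disk}\
\begin{enumerate}[(i)]
\item For every $\de>0$ there is $\eps>0$ such that, for all $r>0$,
\[E(w,B_{2r}(z))\leq\eps\quad\Longrightarrow\quad\diam\bar u(B_r(z))\leq\de.\]
\item If $r\geq1$ and $E(w,B_{2r}(z))\leq\eps_0$, then
\begin{equation}\label{eq:morrey}
E(w,B_\rho(z))\leq(\rho/r)^\ga+\rho^{-2},\qquad0<\rho\leq r.
\end{equation}
\end{enumerate}
\end{prop}

\begin{prop}[Energy concentration near ends]\label{prop:ends}
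For every $\Lambda\geq0$ there are a constant $C$ and a function $\theta$ with $\lim_{b\to\infty}\theta(b)=0$, such that the following holds. Suppose that $E(w,\An_z(r,R))\leq\eps_0$, and that either
\begin{enumerate}[(I)]
\item $1\leq r<R\leq\infty$, or
\item $0<r<R\leq1$ and $|A|\leq\Lambda$ on $\An_z(r,R)$.
\end{enumerate}
Then for all $b\geq1$,
\begin{equation}\label{eq:ends}
E\big(w,\An_z(br,R/b)\big)\leq Cb^{-\ga},\qquad\diam\bar u\big(\An_z(br,R/b)\big)\leq\theta(b).
\end{equation}
In case (II) the second inequality also holds with $u$ in place of $\bar u$.
\end{prop}

We begin by defining the action. For each $y\in K\cap\mu^{-1}(0)$ choose $r_y>0$ so small that the open $r_y$-neighbourhood of $Gy$ is a tubular neighbourhood. Finitely many of the $r_y/4$-neighbourhoods, say $V_1,\ldots,V_m$, cover $K\cap\mu^{-1}(0)$. Let $U_i\supseteq V_i$ be the corresponding neighbourhoods of full radius. Orbits in $\mu^{-1}(0)$ are isotropic. So Lemma \ref{le:prim} gives invariant one-forms $\lam_i$ on $U_i$ with
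\begin{equation}\label{eq:prim}
d\lam_i=\om,\qquad\lam_i(L_x\xi)=-\lan\mu(x),\xi\ran.
\end{equation}
By compactness there is $\de_0>0$ with the following property:
\begin{equation}\label{eq:de0}
X\sub K,\quad\diam(GX/G)\leq\de_0,\quad\inf_X|\mu|\leq\de_0\quad\Longrightarrow\quad X\sub V_i\text{ for some }i.
\end{equation}

We call a smooth pair $(a,x)\in\Omega^1(S^1,\g)\times C^\infty(S^1,M)$ \emph{admissible} if $x(S^1)\sub V_i$ for some $i$. Its \emph{action} and \emph{length} are
\[\A(a,x):=\int_{S^1}\lam_i(d_ax),\qquad\ell(a,x):=\int_{S^1}|d_ax|.\]
The action does not depend on $i$. Indeed, suppose that $x$ lies in both $V_i$ and $V_j$, and that $V_i$ has the smaller radius. Then $V_i\sub U_j$ by the triangle inequality. On $V_i$ the form $\lam_i-\lam_j$ is closed and annihilates the orbit directions. Since $V_i$ retracts onto an orbit, this form is exact. Hence $\int(\lam_i-\lam_j)(d_ax)=\int x^*(\lam_i-\lam_j)=0$.

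\begin{thm}[Isoperimetric inequality]\label{thm:iso}
There is a constant $C$ such that every admissible pair satisfies
\[|\A(a,x)|\leq C\Big(\ell(a,x)^2+\min_{S^1}|\mu\circ x|\Big).\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Write $\ell:=\ell(a,x)$ and $\lam:=\lam_i$, where $x(S^1)\sub V_i$. Since $\lam$ is bounded on $V_i$, we have $|\A(a,x)|\leq C\ell$. So we may assume that $\ell$ is smaller than any given constant.

First we note that there is $\kappa\in(0,1]$ such that
\begin{equation}\label{eq:chord}
|L_y\xi|\leq C\,d(y,\exp(\xi)y),\qquad y\in V_i,\ |\xi|\leq\kappa.
\end{equation}
Indeed, in one of finitely many charts, the path $c(\tau):=\exp(\tau\xi)y$, $0\leq\tau\leq1$, satisfies $|\ddot c|\leq C|\xi||\dot c|$. For small $\kappa$ it follows that $|\dot c(\tau)-\dot c(0)|\leq\frac12|\dot c(0)|$, and hence $|c(1)-c(0)|\geq\frac12|\dot c(0)|$.

Next, cover $G$ by $n_0$ sets of diameter less than $\kappa$ in the bi-invariant metric. For each $g\in G$, two of the elements $1,g,\ldots,g^{n_0}$ lie in the same set. Therefore
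\begin{equation}\label{eq:pigeon}
g^n=\exp(\xi)\quad\text{for some }1\leq n\leq n_0\text{ and }|\xi|\leq\kappa.
\end{equation}

Parametrize $S^1=\R/2\pi\mathbb Z$ so that $|\mu\circ x|$ is minimal at $0$. Pull the pair back to $\R$ and gauge $a$ to zero. We obtain a path $\tilde x:\R\to V_i$ and an element $g\in G$ with $\tilde x(t+2\pi)=g\tilde x(t)$. Over each period this path has length $\ell$, and the integral of $\lam$ is $\A(a,x)$. Put $y:=\tilde x(0)$, and choose $n$ and $\xi$ as in (\ref{eq:pigeon}). Then $d(y,\exp(\xi)y)\leq n\ell$. By (\ref{eq:chord}), the path $c(\tau)=\exp(\tau\xi)y$ has length at most $C\ell$.

Following $\tilde x|_{[0,2\pi n]}$ and then $c$ backwards gives a closed loop in $V_i$ of length at most $C\ell$. Since $\ell$ is small, the geodesic cone over this loop lies in $U_i$ and has area at most $C\ell^2$. By (\ref{eq:prim}) we have $\int_c\lam=-\lan\mu(y),\xi\ran$. Stokes' theorem now gives
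\[\big|n\A(a,x)+\lan\mu(y),\xi\ran\big|\leq C\ell^2.\]
This proves Theorem \ref{thm:iso}.
\end{proof}

Let $w$ be a vortex and $z\in\C$. We put $I(\rho):=\rho\int_{\dd B_\rho(z)}e_w$. If the restriction of $w$ to $\dd B_\rho(z)$ is admissible, we denote its action by $\A(\rho)$. Over $u^{-1}(V_i)$ we have $e_w\om_0=d(\lam_i(d_Au))$, by (\ref{eq:en id}) and (\ref{eq:prim}). Hence $\rho\A'(\rho)=I(\rho)$. The length $\ell$ of the restriction and the minimum $\mu_0$ of $|\mu\circ u|$ on the circle satisfy
\[\ell^2\leq2\pi I(\rho),\qquad\mu_0\leq\rho^2\mu_0^2+\rho^{-2}\leq I(\rho)+\rho^{-2}.\]
Thus, for $\ga$ small, Theorem \ref{thm:iso} gives
\begin{equation}\label{eq:ode}
\ga|\A(\rho)|\leq I(\rho)+\rho^{-2}.
\end{equation}

\begin{lemma}\label{le:decay}
If $u(\bar B_r(z))\sub V_i$ and $E(w,B_r(z))\leq1$, then (\ref{eq:morrey}) holds.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:decay}]
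By Stokes' theorem, $\A(\rho)=E(w,B_\rho(z))$. By (\ref{eq:ode}) we have $(\rho^{-\ga}\A)'\geq-\rho^{-\ga-3}$. Now integrate from $\rho$ to $r$.
\end{proof}

Gauging $A$ to zero along a path $c$ shows that the $\bar d$-length of $\bar u\circ c$ is at most $\int|d_Au(\dot c)|\leq\int\sqrt{e_w}\,|\dot c|$. We use this repeatedly.

\begin{proof}[Proof of Proposition \ref{prop:disk}]
We prove {\bf statement (i)}. We may assume that $13\de\leq\de_0$. We show by induction on $j\geq1$ that it holds for $r\leq4^j$, with an $\eps\leq1$ that does not depend on $j$.

If $r\leq4$, we apply Lemma \ref{le:density} to the disks $B_{r/4}(z')$ with $z'\in B_r(z)$. For small $\eps$ it gives $\sqrt{e_w}\leq\de/(2r)$ on $B_r(z)$, and the statement follows.

Now let $r>4$, and assume the statement for the radius $r/4$. A segment in $\bar B_{3r/2}(z)$ consists of 13 pieces of length less than $r/4$. Each piece lies in a disk $B_{r/4}(z')$ with $B_{r/2}(z')\sub B_{2r}(z)$. Hence $\diam\bar u(\bar B_{3r/2}(z))\leq13\de\leq\de_0$. For small $\eps$, Lemma \ref{le:density}, applied to unit disks, gives $e_w\leq\min\{1,\de_0^2\}$ on $B_r(z)$. By (\ref{eq:de0}), the set $u(\bar B_{3r/2}(z))$ therefore lies in some $V_i$.

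Let $z'\in B_r(z)$, and put $\mathcal E(\rho):=E(w,B_\rho(z')\cap B_r(z))$. We have $\mathcal E(\rho)\leq\min\{\eps,\pi\rho^2\}$. Applying Lemma \ref{le:decay} to $B_{r/2}(z')$, we get, for all $\rho>0$,
\[\mathcal E(\rho)\leq\min\{\eps,(2\rho/r)^\ga\}+\min\{\eps,\rho^{-2},\pi\rho^2\}.\]
Splitting into dyadic annuli and using the Cauchy--Schwarz inequality, we obtain
\[\int_{B_r(z)}\frac{\sqrt{e_w(\zeta)}}{|\zeta-z'|}\,\om_0\leq C\sum_{l\geq0}\sqrt{\mathcal E(2^{1-l}r)}\leq C\sqrt\eps\,\log(2/\eps),\]
with $C$ independent of $r$. For $z_1\in B_r(z)$, the Lipschitz function $\chi:=\bar d(\bar u(z_1),\bar u(\cdot))$ satisfies $|\nabla\chi|\leq\sqrt{e_w}$. By \cite[Lemma 7.16]{GT}, the difference between $\chi(z')$ and the mean of $\chi$ over $B_r(z)$ is at most a universal constant times the integral above. Since $\chi(z_1)=0$, it follows that $\chi\leq C\sqrt\eps\log(2/\eps)$ on $B_r(z)$. This is at most $\de$ for small $\eps$, which completes the induction.

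We prove {\bf statement (ii)}. For small $\eps_0$, statement (i), Lemma \ref{le:density} and (\ref{eq:de0}) show that $u(\bar B_r(z))$ lies in some $V_i$. So Lemma \ref{le:decay} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ends}]\setcounter{claim}{0}
We take $z=0$ and omit it from the notation. We may assume that $R<\infty$, since the case $R=\infty$ follows by taking a limit. In this proof $C$ may depend on $\Lambda$, whereas $C_0$ does not.

Let $2r\leq\rho\leq R/2$ and $\de>0$. Suppose that $E(w,\An(\rho/2,2\rho))$ is small enough, depending only on $\de$. Covering $\dd B_\rho$ by 26 disks of radius $\rho/4$ and using Proposition \ref{prop:disk}(i) and Lemma \ref{le:density}, we get
\begin{equation}\label{eq:circle}
\begin{aligned}
&\diam\bar u(\dd B_\rho)\leq\de\ \text{ and }\ \max_{\dd B_\rho}|\mu\circ u|\leq\de&&\text{in case (I)},\\
&\operatorname{length}(u|_{\dd B_\rho})\leq\de+C\rho&&\text{in case (II)}.
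\end{aligned}
\end{equation}

\begin{claim}\label{claim:action}
There are $b_0\geq2$, depending only on $\Lambda$, and a function $\A$ on $[b_0r,R/b_0]$, such that $\rho\A'=I$ and $\ga|\A(\rho)|\leq I(\rho)+C\min\{\rho,\rho^{-1}\}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:action}]
In case (I) take $b_0:=2$. For small $\eps_0$, all the circles are admissible by (\ref{eq:circle}) and (\ref{eq:de0}). So the claim follows from (\ref{eq:ode}).

In case (II), for small $\eps_0$ and large $b_0$, the loops $u|_{\dd B_\rho}$ are uniformly short. We define $\A(\rho)$ to be the symplectic area of a small disk filling this loop (see \cite[Section 4.4]{MS}), minus $\int_{\dd B_\rho}\lan\mu\circ u,A\ran$. Then $\rho\A'=I$ by (\ref{eq:en id}), and
\[|\A(\rho)|\leq C_0\operatorname{length}(u|_{\dd B_\rho})^2+C\rho\leq C_0I(\rho)+C\rho.\]
This proves Claim \ref{claim:action}, for $\ga$ small independently of $\Lambda$.
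\end{proof}

For $b_0\leq b\leq\sqrt{R/r}$ put $\mathcal E(b):=E(w,\An(br,R/b))=\A(R/b)-\A(br)$. Then $-b\mathcal E'(b)=I(br)+I(R/b)$. On $[br,R/b]$ we have $\min\{\rho,\rho^{-1}\}\leq b^{-1}$. Hence
\[\ga\mathcal E\leq-b\mathcal E'+Cb^{-1},\quad\text{that is,}\quad(b^\ga\mathcal E)'\leq Cb^{\ga-2}.\]
The right hand side is integrable, and $\mathcal E\leq1$. The first inequality in (\ref{eq:ends}) follows.

For the second one, cut $\An(br,R/b)$ into annuli whose radii have ratio at most 2, starting from both ends. By the first inequality, the $j$-th annulus from either end has energy at most $C(2^jb)^{-\ga}$. By the Cauchy--Schwarz inequality,
\[\int_0^{2\pi}\!\int_{br}^{R/b}\sqrt{e_w(\rho e^{i\vartheta})}\,d\rho\,d\vartheta\leq C\sum_{j\geq0}(2^jb)^{-\ga/2}\leq Cb^{-\ga/2}.\]
So on some radial segment the length of $\bar u$ is at most $Cb^{-\ga/2}$. In case (II) the length of $u$ on this segment is at most $Cb^{-\ga/2}+Cb^{-1}$. Every circle in $\An(br,R/b)$ meets the segment. By (\ref{eq:circle}) and the first inequality in (\ref{eq:ends}), the diameters of the images of these circles tend to zero uniformly as $b\to\infty$. This proves Proposition \ref{prop:ends}.
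\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:infty}]
Choose $K\supseteq u(\C)$, and $r\geq1$ with $E(w,\An_0(r,\infty))\leq\eps_0$. By (\ref{eq:ends}), $\bar u$ has a limit at $\infty$. The limit lies in $\BM$, since $\mu\circ u\in L^2(\C)$.
\end{proof}

\begin{cor}[Quantization of energy]\label{cor:quant}
A vortex with image in $K$ and energy at most $\eps_0$ has energy zero.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:quant}]
In (\ref{eq:morrey}) let first $r\to\infty$ and then $\rho\to\infty$.
\end{proof}

\section{Compactness modulo bubbling for rescaled vortices}\label{sec:comp}

We now fix $\ga$ and $\eps_0$ as in Section \ref{sec:ends}, with $\eps_0$ so small that Lemma \ref{le:density} holds for $\de=1$ and $\eps=\eps_0$. We also fix $p\in(2,2+\ga)$. For $R>0$, an \emph{$R$-vortex} is the pullback $(A,u)$ of a vortex under a map $z\mapsto Rz+c$. It satisfies $F_A+R^2(\mu\circ u)\om_0=0$, and its energy density is $\frac12|d_Au|^2+R^2|\mu\circ u|^2$. With this density, the energy and the identity (\ref{eq:en id}) are preserved under pullback.

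\begin{prop}[Compactness modulo bubbling]\label{prop:cpt}
Let $(A_\nu,u_\nu)$ be $R_\nu$-vortices with image in $K$, energy densities $e_\nu$, and bounded energies. Put $E_\nu(X):=\int_Xe_\nu\om_0$. Let $Z\sub\C$ be a finite set, such that every point of $\C\wo Z$ has a neighbourhood $X$ with $E_\nu(X)\leq\eps_0$ for large $\nu$. Then, after passing to a subsequence, the following holds.
\begin{enumerate}[(i)]
\item If $R_\nu\to\infty$, then $\bar u_\nu$ converges to a holomorphic sphere $f$ in $\BM$, locally uniformly on $\C\wo Z$.
\item If $R_\nu=1$ and $A_\nu\to A_0$ weakly in $W^{1,p}_\loc(\C)$, then $u_\nu$ converges in $C^1_\loc(\C\wo Z)$ to a map $u_0\in W^{1,p}_\loc(\C,M)$, and $(A_0,u_0)$ solves (\ref{eq:vort}).
\item If $R_\nu\to0$ and $A_\nu\to0$ weakly in $W^{1,p}_\loc(\C)$, then $u_\nu$ converges in $C^1_\loc(\C\wo Z)$ to a $J$-holomorphic sphere in $M$.
\end{enumerate}
In each case $e_\nu$ converges in $L^1_\loc(\C\wo Z)$ to the energy density of the limit.
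\end{prop}

In case (i) we have no control over the connections. We therefore only differentiate invariant functions of $u_\nu$. For such a function $\varphi$ we have $d(\varphi\circ u_\nu)=d\varphi(d_{A_\nu}u_\nu)$.

\begin{proof}[Proof of Proposition \ref{prop:cpt}]\setcounter{claim}{0}
We prove {\bf statement (i)}. Let $Q\sub\C\wo Z$ be compact. Rescaling (\ref{eq:morrey}), we find $C$ and $\rho_0>0$ such that
\begin{equation}\label{eq:morrey lim}
\limsup_{\nu\to\infty}\ \sup_{z\in Q}E_\nu(B_\rho(z))\leq C\rho^\ga,\qquad0<\rho\leq\rho_0.
\end{equation}
By Proposition \ref{prop:disk}(i), the maps $\bar u_\nu$ are therefore equicontinuous on $Q$. So a subsequence converges locally uniformly to a continuous map $f:\C\wo Z\to K/G$. This map takes values in $\BM$, because $\int|\mu\circ u_\nu|^2\om_0\leq E_\nu(\C)R_\nu^{-2}\to0$. We may also assume that $h_\nu:=|d_{A_\nu}u_\nu|$ converges weakly in $L^2(\C)$ to some function $h$. By (\ref{eq:morrey lim}), we have $\int_{B_\rho(z)}h^2\om_0\leq2C\rho^\ga$ for $z\in Q$ and $\rho\leq\rho_0$.

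\begin{claim}\label{claim:dich}
Let $z\in\C\wo Z$, and let $\bar S$ be the stratum containing $f(z)$. Then $z$ is either an interior point or an isolated point of $f^{-1}(\bar S)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:dich}]
Choose $U$ and $\varphi$ as in Lemma \ref{le:normal}, for a point of the orbit $f(z)$. On a small disk $D$ around $z$, the maps $u_\nu$ take values in a compact subset of $U$, for large $\nu$. The functions $\psi_\nu:=\varphi\circ u_\nu$ converge uniformly on $D$ to $\psi:=\varphi\circ f$. Since $|d\psi_\nu|\leq Ch_\nu$, they also converge weakly in $W^{1,2}(D)$. The first vortex equation gives
\[|\dd_{\bar z}\psi_\nu|\leq\big(|\bar\dd_J\varphi|\circ u_\nu\big)\,h_\nu.\]
The function $|\bar\dd_J\varphi|$ is continuous and invariant. So the first factor converges uniformly to $|\bar\dd_J\varphi|\circ f$, which is at most $C|\psi|$ by Lemma \ref{le:normal}. Passing to weak limits, we get $|\dd_{\bar z}\psi|\leq Ch|\psi|$ almost everywhere. Since $\psi^{-1}(0)=D\cap f^{-1}(\bar S)$, the claim follows from Lemma \ref{le:sim}.
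\end{proof}

Let $F_0$ be the set of points at which the second alternative holds. It is closed in $\C\wo Z$. It is countable, because it meets each set $f^{-1}(\bar S)$ in a discrete set. So $F:=F_0\cup Z\cup\{\infty\}$ is a closed countable subset of $S^2$, and its complement is connected. On this complement the stratum containing $f(z)$ is locally constant, and hence equal to a fixed stratum $\bar S$.

\begin{claim}\label{claim:hol}
On $S^2\wo F$ the map $f$ is smooth and $\bar J$-holomorphic, and $e_\nu\to e_f$ in $L^1_\loc$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:hol}]
Let $D$ be a small disk with closure in $S^2\wo F$. Choose a contractible chart of $\bar S$ containing $f(\bar D)$, and an invariant tubular neighbourhood $U$ of its preimage in $S$. Let $\pi:U\to\bar S$ be the tubular projection followed by the quotient map. By (\ref{eq:split}), at $x\in S$ the differential $d\pi$ is the orthogonal projection to $\HH_x$. It is thus complex linear and has norm at most one. The maps $f_\nu:=\pi\circ u_\nu$ converge to $f$ uniformly on $D$, and $u_\nu$ approaches $S$ uniformly. Hence there are numbers $\de_\nu\to0$ with
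\begin{equation}\label{eq:f nu}
|\bar\dd_{\bar J}f_\nu|\leq\de_\nu h_\nu,\qquad\tfrac12|df_\nu|^2\leq(1+\de_\nu)e_\nu.
\end{equation}
It follows that $f_\nu\to f$ weakly in $W^{1,2}(D)$, and that $\bar\dd_{\bar J}f=0$ almost everywhere. By Theorem \ref{thm:std}(iv), $f$ is smooth.

Let $\lam$ be the one-form on $U$ given by Lemma \ref{le:prim}. By (\ref{eq:en id}),
\[e_\nu\om_0=f_\nu^*\bar\om+d\big(\lam(d_{A_\nu}u_\nu)\big).\]
Since $\lam$ vanishes at the points of $S$, we have $\lam(d_{A_\nu}u_\nu)\to0$ in $L^2(D)$. Write $\bar\om=d\sigma$ in the chart. Then $f_\nu^*\sigma\to f^*\sigma$ weakly in $L^2(D)$. Integrating by parts, we obtain, for every smooth $\chi\geq0$ with compact support in $D$,
\[\int\chi e_\nu\om_0\to\int\chi f^*\bar\om=\int\chi e_f\om_0.\]
With (\ref{eq:f nu}) this gives $\limsup\int\chi|df_\nu|^2\om_0\leq\int\chi|df|^2\om_0$. So $df_\nu\to df$ strongly in $L^2_\loc(D)$. Finally, the nonnegative functions $(1+\de_\nu)e_\nu-\frac12|df_\nu|^2$ tend to zero when integrated against $\chi$. Hence $e_\nu\to e_f$ in $L^1_\loc(D)$. This proves Claim \ref{claim:hol}.
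\end{proof}

By Fatou's lemma, $e_f$ is integrable over $\C$. If $Q\sub\C\wo Z$ is compact, then $F\cap Q$ is compact and countable. So it is covered by finitely many disks centred in $Q$, whose radii $\rho_j$ have arbitrarily small sum $\sum_j\rho_j^\ga$. By (\ref{eq:morrey lim}) and Claim \ref{claim:hol}, it follows that $e_\nu\to e_f$ in $L^1(Q)$.

It remains to extend $f$ continuously. Let $z\in Z$. Choose $R>0$ such that $\bar B_R(z)\cap Z=\{z\}$ and $\int_{B_R(z)}e_f\om_0<\eps_0$. For fixed $r\in(0,R)$ and large $\nu$, we have $R_\nu r\geq1$ and $E_\nu(\An_z(r,R))\leq\eps_0$. So case (I) of Proposition \ref{prop:ends} applies to the vortices before rescaling. Letting $\nu\to\infty$ and then $r\to0$, we get $\diam f(B_{R/b}(z)\wo\{z\})\leq\theta(b)$. Thus $f$ has a limit at $z$. The same argument, with the outer radius tending to infinity, applies at $\infty$. This proves (i).

We prove {\bf statements (ii) and (iii)}. By Lemma \ref{le:density}, the densities $e_\nu$ are bounded on compact subsets of $\C\wo Z$. The connections converge locally uniformly on $\C$, since $p>2$. By Theorem \ref{thm:std}(ii), a subsequence of $u_\nu$ converges in $C^1_\loc(\C\wo Z)$ to a map $u_0$. The equations and the energy densities pass to the limit on $\C\wo Z$, and the limit has finite energy. In case (iii), $u_0$ is $J$-holomorphic, and it extends to $S^2$ by removal of singularities \cite[Theorem 4.1.2]{MS}.

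In case (ii) let $z\in Z$. We argue as in the last step of (i), now with case (II) of Proposition \ref{prop:ends}. This shows that the limit has energy at most $C\rho^\ga$ on $B_\rho(z)$, for small $\rho$. Lemma \ref{le:density} gives $|du_0|\leq C/\rho$ on $\An_z(\rho/2,\rho)$. Hence
\[\int_{\An_z(\rho/2,\rho)}|du_0|^p\om_0\leq C\rho^{2-p+\ga}.\]
Since $p<2+\ga$, this is summable over dyadic $\rho$. As $u_0$ is bounded, it follows that $u_0\in W^{1,p}$ near $z$. This completes the proof of Proposition \ref{prop:cpt}.
\end{proof}

\section{Proof of Theorem \ref{thm:bubb} (Bubbling)}\label{sec:proof}

The strategy is to mark so many extra points that every disk or annulus avoiding them has small energy. The tree is read off from the degeneration of the marked points, and the results of Sections \ref{sec:ends} and \ref{sec:comp} are applied to its pieces. At the end we forget the extra points.

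\begin{proof}[Proof of Theorem \ref{thm:bubb}]\setcounter{claim}{0}
Conditions (iv) and (v) of Definition \ref{defi:conv} show that (ii) implies (i). Conversely, assume that the energies are bounded and that all images lie in the compact invariant set $K$. We pass to subsequences without further mention.

{\bf Auxiliary points.} Fix an integer $n>4\sup_\nu E(w_\nu)/\eps_0$. For each $\nu$ choose $n$ distinct vertical lines that cut $\C$ into strips and half-planes of energy less than $\eps_0/4$. Choose $n$ horizontal lines with the same property. We may arrange that the lines miss the points $z_i^\nu$. We denote the $n^2$ crossing points by $z_{k+1}^\nu,\ldots,z_N^\nu$.

\begin{claim}\label{claim:net}
If $B_{2r}(z)$ contains at most one crossing point, then $E(w_\nu,B_r(z))\leq\eps_0$. If $\An_z(r/2,2R)$ contains no crossing point, where $R\leq\infty$, then $E(w_\nu,\An_z(r,R))\leq\eps_0$.
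\end{claim}

\begin{proof}[Proof of Claim \ref{claim:net}]
Consider a closed rectangle, possibly unbounded, with sides parallel to the axes. If it contains no crossing point, it misses all lines of one of the two families. Its energy is then at most $\eps_0/4$. If it contains one crossing point, it meets only one line of each family, and its energy is at most $\eps_0/2$. Now $B_r(z)$ lies in a square contained in $B_{2r}(z)$. Likewise, $\An_z(r,R)$ lies in a union of four rectangles contained in $\An_z(r/2,2R)$.
\end{proof}

{\bf The tree.} For a nonempty set $P\sub\{1,\ldots,N\}$ let $d_P^\nu$ be the diameter of $\{z_i^\nu\,|\,i\in P\}$. We may assume that all the sequences $d_P^\nu$, $z_i^\nu-z_j^\nu$ and, for $|P|\geq2$, $(z_i^\nu-z_j^\nu)/d_P^\nu$ converge in $S^2$. Each vertex $\al$ will carry a set $P_\al$ and scales $r_\al^\nu$. We put $c_\al^\nu:=z^\nu_{\min P_\al}$ and $\phi_\al^\nu(z):=r_\al^\nu z+c_\al^\nu$.

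To a set $P$ we associate a vertex of type $\infty$ with scales $d_P^\nu$ if $d_P^\nu\to\infty$, and a vertex of type 1 with scales 1 otherwise. The root is the vertex associated to $\{1,\ldots,N\}$. Given a vertex $\al$, we partition $P_\al$ according to the value of $\lim_\nu(\phi_\al^\nu)^{-1}(z_i^\nu)\in\C$. For each part $P$, with limit $\zeta$, we proceed as follows.
\begin{itemize}
\item If $\al$ has type $\infty$, we attach at $\zeta$ the vertex associated to $P$.
\item If $\al$ has type 1 or 0 and $|P|\geq2$, we attach at $\zeta$ a vertex of type 0, with set $P$ and scales $d_P^\nu$.
\item If $\al$ has type 1 or 0 and $P=\{i\}$, we put $(\al_i,z_i):=(\al,\zeta)$.
\end{itemize}
At a vertex of type $\infty$ or 0 the partition has at least two parts, so the process stops. It gives a tree $T=T_\infty\sqcup T_1\sqcup T_0$ with distinct special points, and Definition \ref{defi:conv}(i) holds. By induction from the root, $(\phi_\al^\nu)^{-1}(z_i^\nu)\to\infty$ for all $i\notin P_\al$.

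{\bf The components.} Each point of $\C\wo Z_\al$ is the limit of at most one of the sequences $(\phi_\al^\nu)^{-1}(z_i^\nu)$. By Claim \ref{claim:net}, the $r_\al^\nu$-vortices $(\phi_\al^\nu)^*w_\nu$ therefore satisfy the hypothesis of Proposition \ref{prop:cpt}, with $Z:=Z_\al$. For $\al\in T_\infty$, part (i) of that proposition gives the sphere $\bar u_\al$.

Let $\al\in T_1$. The curvatures are bounded by $\max_K|\mu|$. By Theorem \ref{thm:std}(i), there are smooth gauge transformations $g_\al^\nu$ such that $(\phi_\al^\nu)^*(g_\al^\nu)^*A_\nu$ converges weakly in $W^{1,p}_\loc(\C)$. Proposition \ref{prop:cpt}(ii) gives a limit solving (\ref{eq:vort}). By Theorem \ref{thm:std}(iii), some $g\in W^{2,p}_\loc(\C,G)$ makes this limit smooth. Composing $g_\al^\nu$ with translates of smooth approximations of $g$, we may assume that the limit $(A_\al,u_\al)$ is itself smooth. It then lies in $\ME$.

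Let $\be$ be a descendant of $\al$. Then $r_\be^\nu\to0$, and $c_\be^\nu-c_\al^\nu$ is bounded. Hence $(\phi_\be^\nu)^*(g_\al^\nu)^*A_\nu\to0$ in $W^{1,p}_\loc(\C)$, and Proposition \ref{prop:cpt}(iii) gives the sphere $u_\be$. We have now established conditions (ii), (iii) and the first part of (iv) of Definition \ref{defi:conv}.

{\bf The necks.} For $\be\in T$ and $b\geq1$ put
\[X_\be^\nu(b):=\An_{c_\be^\nu}\big(br_\be^\nu,\ r_{\be'}^\nu/b\big),\]
where the outer radius is $\infty$ if $\be$ is the root. There is $b_1\geq2$ such that, for large $\nu$, the annuli $X_\be^\nu(b_1/2)$ contain none of the points $z_i^\nu$. By Claim \ref{claim:net}, $X_\be^\nu(b_1)$ has energy at most $\eps_0$. If $\be\in T_\infty\cup T_1$, its inner radius is at least 1. If $\be\in T_0$, its outer radius is at most 1. In the latter case $(g_\al^\nu)^*A_\nu$ is uniformly bounded on it, where $\al\in T_1$ is the ancestor of $\be$. So Proposition \ref{prop:ends} gives, for $b\geq b_1$ and large $\nu$,
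\begin{equation}\label{eq:neck}
E(w_\nu,X_\be^\nu(b))\leq Cb^{-\ga},\qquad\diam\bar u_\nu(X_\be^\nu(b))\leq\theta(b/b_1).
\end{equation}
For $\be\in T_0$ the second bound also holds for $(g_\al^\nu)^{-1}u_\nu$.

Fix a large $b$. For large $\nu$ the plane is the union, with disjoint interiors, of the necks $X_\be^\nu(b)$ and the sets
\[\phi_\al^\nu\Big(\bar B_b(0)\wo\bigcup_{\be'=\al}B_{1/b}\big((\phi_\al^\nu)^{-1}(c_\be^\nu)\big)\Big),\qquad\al\in T.\]
On the latter sets the rescaled maps converge uniformly, and the rescaled densities converge in $L^1$. We let $\nu\to\infty$ and then $b\to\infty$. The diameter bounds in (\ref{eq:neck}) then give the connectedness condition and Definition \ref{defi:conv}(v). The energy bound gives $E(w_\nu)\to\sum_\al E_\al$. In the same way, for $\be\neq\al_0$,
\begin{equation}\label{eq:subtree}
\lim_{b\to\infty}\limsup_{\nu\to\infty}E\big(w_\nu,B_{r_{\be'}^\nu/b}(c_\be^\nu)\big)=E_\be+\sum_{\al\text{ descendant of }\be}E_\al.
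\end{equation}
Thus all the required conditions hold for the $N$ marked points, except possibly stability.

{\bf Stabilization.} We forget the points $z_{k+1},\ldots,z_N$. Then we delete every vertex such that neither it nor any of its descendants has positive energy or carries one of $z_1,\ldots,z_k$. The root survives, since either $k\geq1$, or $\sum_\al E_\al\geq\eps_0$ by Corollary \ref{cor:quant}. Now every vertex of energy zero carries a special point in $\C$. As long as some $\be\in T_\infty\cup T_0$ of energy zero carries only one such point, we delete $\be$, as follows.
\begin{itemize}
\item If the special point is nodal, we attach the child of $\be$ to $\be'$ at $z_\be$. If $\be$ is the root, the child becomes the root.
\item If the special point is marked, then $\be\in T_0$, and we move the marked point to $z_\be$ on $\be'$.
\end{itemize}

Every deleted component is a constant map to $M/G$, and a constant map to $M$ if it has type 0. So these operations preserve connectedness, the total energy and the union of the images. They also preserve the order of the types and Definition \ref{defi:conv}(i). The result is a stable map.

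It remains to check convergence near those points of the surviving vertices that have ceased to be nodal. The subtree formerly attached at such a point has energy zero. By (\ref{eq:subtree}), the hypothesis of Proposition \ref{prop:cpt} still holds when this point is removed from $Z$. Applying the proposition again, in the same gauges, we obtain convergence across the point. By continuity the limit is unchanged. This completes the proof of Theorem \ref{thm:bubb}.
\end{proof}

\section{Convexity at infinity}\label{sec:convex}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
Let $\Phi$ be as in (c). Choose $c\geq\max_{\mu^{-1}(0)}\Phi$ such that the inequalities in (c) hold on $\{\Phi\geq c\}$. For a vortex $(A,u)$ and $v:=d_Au(1)$, the computation in \cite[proof of Lemma 2.7]{CGMS} gives
\[\Delta(\Phi\circ u)=\nabla^2\Phi(v,v)+\nabla^2\Phi(Jv,Jv)+d\Phi\big(JL_u\mu(u)\big).\]
So $\Phi\circ u$ is subharmonic where it exceeds $c$. If $(A,u)\in\ME$, then by Proposition \ref{prop:infty}, $\Phi\circ u$ has a limit at $\infty$ that is at most $c$. By the maximum principle, the image of $u$ lies in the compact set $\{\Phi\leq c\}$. Now apply Theorem \ref{thm:bubb}.
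\end{proof}

For Proposition \ref{prop:escape} we first write down solutions of the second vortex equation, and then choose $J$ so that they solve the first.

\begin{proof}[Proof of Proposition \ref{prop:escape}]\setcounter{claim}{0}
Choose a smooth non-constant function $\eps:T^2\to[0,\frac14]$ that has a zero. Choose a smooth function $\chi:[0,\infty)\to[0,1]$ equal to 1 on $[0,\frac14]$ and to 0 on $[\frac12,\infty)$. Let $c>0$ be a large constant, and write $z=\sqrt{2c}\,\zeta$ and $\zeta=\sqrt t\,e^{i\vartheta}$. Then $\om_0=c\,dt\wedge d\vartheta$. For $y\in T^2$ and $t+\eps(y)>0$ we define
\[\be:=-\chi(t)\,t\log(t+\eps(y))-(1-\chi(t)),\qquad q:=\be'/c,\qquad s:=\frac t{1+t},\]
where a prime denotes $\dd_t$, and
\[A_y:=i\be\,d\vartheta,\qquad u_y:=\Big(\sqrt{\frac{1+2q}{1+t}}\,(1,\zeta),\ y\Big).\]
The function $\be'$ is bounded below, uniformly in $y$. So $1+2q\geq\frac12$ for large $c$. If $\eps(y)>0$, then $(A_y,u_y)$ is smooth on $\C$. We have $\mu\circ u_y=-iq$ and $F_{A_y}=iq\,\om_0$, so the second vortex equation holds. For $t\geq\frac12$, the gauge transformation $e^{i\vartheta}$ turns the pair into
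\[\Big(0,\ \big((1+|\zeta|^{-2})^{-1/2}(\zeta^{-1},1),\ y\big)\Big),\]
which is smooth at $\zeta=\infty$.

On $\C^2\wo\{0\}$ the symplectic form is $d(\frac12|x|^2\al)$, where $\al:=|x|^{-2}\operatorname{Im}(\bar x\cdot dx)$. The form $\al$ equals 1 on the generator of the action, $d\al$ is basic, and $u_y^*\al=s\,d\vartheta$. Hence the pullback of $\om$ under $d_{A_y}u_y$ is
\begin{equation}\label{eq:pull}
\Big(q'(s+\be)+\big(q+\tfrac12\big)s'\Big)\,dt\wedge d\vartheta.
\end{equation}

\begin{claim}\label{claim:pos}
For large $c$ and every $y$, the form (\ref{eq:pull}) is positive at all points $\zeta\in S^2$ with $t+\eps(y)>0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:pos}]
For $t\geq\frac12$ it equals $\frac12s'\,dt\wedge d\vartheta$, which is an area form on $S^2$. For $t\leq\frac12$ we have $s'\geq\frac49$. So it suffices to bound $\be''(s+\be)+\be's'$ from below, uniformly in $y$. On $[\frac14,\frac12]$ this is clear. On $[0,\frac14]$ put $l:=-\log(t+\eps)>0$ and $\kappa:=t/(t+\eps)\in[0,1]$. Then
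\[\be'=l-\kappa,\qquad\be''=-\frac{2-\kappa}{t+\eps},\qquad0\leq s+\be\leq t(1+l),\qquad1-2t\leq s'\leq1.\]
Since $\kappa(2-\kappa)\leq1$ and $tl\leq1/e$, we get
\[\be''(s+\be)+\be's'\geq-(1+l)+l(1-2t)-1\geq-3.\qedhere\]
\end{proof}

Let $Y\sub M$ be the union of the orbits of all the points $u_y(\zeta)$ with $\zeta\in S^2$ and $t+\eps(y)>0$. It is the hypersurface $|x|^2=1+2q$ over an open subset of $\C P^1\times T^2$. It is closed in $M$, because $q\to\infty$ as $t+\eps(y)\to0$. By Claim \ref{claim:pos}, the images of the maps $d_{A_y}u_y$ and their $S^1$-translates form a smooth invariant symplectic subbundle of $TM|_Y$, of rank two. The complex structure of $S^2$ induces a compatible complex structure on it.

Choose an invariant compatible complex structure on the symplectic complement of this subbundle. Extend the resulting metric on $TM|_Y$ to an invariant metric on $M$. Polar decomposition then gives an invariant compatible $J$ on $M$ that restricts to the given structure along $Y$. For this $J$, the pair $(A_y,u_y)$ is a vortex whenever $\eps(y)>0$. Its image has compact closure. By (\ref{eq:en id}) its energy is
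\[\lim_{t\to\infty}2\pi\big((q+\tfrac12)s+q\be\big)=\pi.\]
Finally, $|\mu(u_y(0))|=c^{-1}\log(1/\eps(y))$. So any sequence $y_\nu$ with $0<\eps(y_\nu)\to0$ gives the required vortices.
\end{proof}

\appendix

\section{Vortices}\label{sec:app vort}

We use the following standard results. None of them involves an assumption on $\mu^{-1}(0)$. Let $K\sub M$ be compact and invariant, and let $p>2$.

\begin{thm}\label{thm:std}\
\begin{enumerate}[(i)]
\item Consider a sequence of smooth connections over $\C$, or over a closed disk, with uniformly bounded curvatures. After smooth gauge transformations, a subsequence converges weakly in $W^{1,p}$ on every compact set.
\item Let $\Omega\sub\C$ be open, and let $u_\nu:\Omega\to K$ satisfy $\bar\dd_{J,A_\nu}(u_\nu)=0$. If $A_\nu$ is bounded in $W^{1,p}_\loc$ and $d_{A_\nu}u_\nu$ is bounded in $L^\infty_\loc$, then $u_\nu$ is bounded in $W^{2,p}_\loc$.
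\item Every solution of (\ref{eq:vort}) on $\C$ of class $W^{1,p}_\loc$ is equivalent to a smooth one, by a gauge transformation of class $W^{2,p}_\loc$.
\item A continuous $W^{1,2}$-map from a disk to a smooth almost complex manifold that is holomorphic almost everywhere is smooth.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:std}]
Part (i) is Uhlenbeck compactness \cite[Theorems A and A$'$]{Weh}; the gauge transformations obtained there can be approximated by smooth ones. For (ii), note that $\bar\dd_Ju_\nu$ is bounded in $W^{1,p}_\loc$, and see \cite[Appendix B.4]{MS} or \cite[Proposition 42]{Zi2}. For (iii) see \cite[Theorem 3.1]{CGMS} and \cite[Proposition 33]{Zi2}.

For (iv), work in a chart in which the structure is uniformly close to $i$. After multiplication by a cutoff function, the map solves a small bounded perturbation of the standard $\bar\dd$-equation, with bounded right hand side. The Calder\'on--Zygmund inequality and a Neumann series in $L^2\cap L^4$ show that it lies in $W^{1,4}$. Now apply \cite[Theorem B.4.1]{MS}.
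\end{proof}

The next lemma is our only pointwise estimate. It concerns radii up to one.

\begin{lemma}[Bound on the energy density]\label{le:density}
For every $\de>0$ there is $\eps>0$ with the following property. If $w$ is a vortex with image in $K$, $0<r\leq1$, and $E(w,B_r(z))\leq\eps$, then $r^2e_w(z)\leq\de^2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:density}]
Suppose that $r^2e_w(z)>\de^2$. Let $\zeta\in\bar B_r(z)$ maximize $(r-|\zeta-z|)^2e_w(\zeta)$, and put $\sigma:=\de/(2\sqrt{e_w(\zeta)})$. Then $\sigma<(r-|\zeta-z|)/2$, and $e_w\leq4e_w(\zeta)$ on $B_\sigma(\zeta)$. Rescale this disk to the unit disk. The rescaled density is at most $\de^2$, and equals $\de^2/4$ at the origin. The rescaled curvature is at most $\max_K|\mu|$. By Theorem \ref{thm:std}(i) and (ii), the densities of all such rescaled vortices form an equicontinuous family on $B_{1/2}(0)$. Hence $E(w,B_r(z))$ is bounded below by a positive constant that depends only on $\de$ and $K$.
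\end{proof}

\section{Further auxiliary results}\label{sec:app aux}

\begin{lemma}[Equivariant primitives]\label{le:prim}
Let $S\sub\mu^{-1}(0)$ be an invariant submanifold of $M$, and $\pr:U\to S$ an invariant tubular neighbourhood. Then there is an invariant one-form $\lam$ on $U$ that vanishes at the points of $S$ and satisfies
\[\om=\pr^*(\om|_S)+d\lam,\qquad\lam(L_x\xi)=-\lan\mu(x),\xi\ran.\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:prim}]
Let $\sigma_\tau:U\to U$ be multiplication by $\tau\in[0,1]$ in the fibres. Put $\lam(v):=\int_0^1\om(\dd_\tau\sigma_\tau(x),d\sigma_\tau v)\,d\tau$ for $v\in T_xU$. The first identity is the homotopy formula. For $v=L_x\xi$ the integrand is $-\dd_\tau\lan\mu(\sigma_\tau(x)),\xi\ran$, which gives the second.
\end{proof}

The next two lemmas were used in the proof of Proposition \ref{prop:cpt}. For a map $\varphi$ to a complex vector space we write $\bar\dd_J\varphi:=\frac12(d\varphi+i\,d\varphi\circ J)$.

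\begin{lemma}[Equations for a stratum]\label{le:normal}
Let $x_0\in\mu^{-1}(0)$, and let $S$ be the preimage of the stratum containing $Gx_0$. There are an invariant open neighbourhood $U$ of $x_0$, a smooth invariant map $\varphi:U\to\C^n$, and a constant $C$, such that
\[\varphi^{-1}(0)\cap\mu^{-1}(0)=S\cap U,\qquad|\bar\dd_J\varphi|\leq C|\varphi|\quad\text{on }U\cap\mu^{-1}(0).\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:normal}]
Let $H$ be the stabilizer of $x_0$. Choose a small ball $B\sub S$ through $x_0$ that consists of points with stabilizer $H$ and projects diffeomorphically onto an open subset of $\bar S$. Recall the splitting (\ref{eq:split}). Parallel transport along the rays of $B$, for an invariant unitary connection, identifies each $N_y$, $y\in B$, with the unitary $H$-module $V:=N_{x_0}$. Let $\mu_V$ be the moment map of $V$, given by $\lan\mu_V(v),\xi\ran=\frac12\om(\xi v,v)$.

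By Kempf--Ness \cite{KN}, the $H^\C$-orbit of a vector $v\neq0$ with $\mu_V(v)=0$ is closed. Invariant polynomials separate this orbit from $0$. So some homogeneous $H$-invariant complex polynomial of positive degree does not vanish at $v$. By compactness, and after taking powers, we find an $H$-invariant polynomial map $P:V\to\C^n$, homogeneous of some degree $m\geq1$, that has no zero on $\{|v|=1,\ \mu_V(v)=0\}$. Hence there is $c>0$ such that
\begin{equation}\label{eq:KN}
|\mu_V(v)|\leq c|v|^2\quad\Longrightarrow\quad|P(v)|\geq c|v|^m.
\end{equation}

Let $U$ be a thin tubular neighbourhood of $GB$, with $U\cap S=GB$. Its points have the form $g\exp_y(\eta+v)$, with $g\in G$, $y\in B$, $\eta\in J\im L_y$ and $v\in V$. This representation is unique up to the action of $H$. So $\varphi:=P(v)$ is a well-defined smooth invariant map.

By invariance it suffices to consider points $x=\exp_y(\eta+v)$. If we restrict $g$ to a small submanifold through $1$ that is complementary to $H$, then $v$ becomes a smooth function near these points. At $y\in B$ its differential is the orthogonal projection onto $N_y=V$, which is complex linear. Therefore $|\bar\dd_Jv|\leq C(|\eta|+|v|)$ at $x$, and
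\begin{equation}\label{eq:dbar phi}
|\bar\dd_J\varphi|(x)\leq C|v|^{m-1}(|\eta|+|v|).
\end{equation}

Now suppose that $\mu(x)=0$. The map $d\mu(y)$ vanishes on $N_y$ and is injective on $J\im L_y$. So Taylor's formula gives $|\eta|\leq C|v|^2$, if $U$ is thin enough. For $\xi$ in the Lie algebra of $H$, the function $\lan\mu,\xi\ran$ has a critical point at $y$, with Hessian $\om(\xi\,\cdot,\cdot)$. Hence
\[0=\lan\mu(x),\xi\ran=\tfrac12\om\big(\xi(\eta+v),\eta+v\big)+O\big(|\xi||\eta+v|^3\big),\]
and so $|\mu_V(v)|\leq C|v|^3$. For thin $U$, (\ref{eq:KN}) now gives $|\varphi(x)|\geq c|v|^m$. Together with (\ref{eq:dbar phi}) this proves the inequality of the lemma. It also shows that $\varphi(x)=0$ if and only if $v=0$ and $\eta=0$, that is, $x\in S$.
\end{proof}

\begin{lemma}[Similarity principle]\label{le:sim}
Let $D$ be a disk with centre $z_0$, let $\psi:D\to\C^n$ be continuous and of class $W^{1,2}$, and let $h\in L^2(\C)$. Suppose that $|\dd_{\bar z}\psi|\leq h|\psi|$ almost everywhere. Suppose also that there are $C,\ga,\rho_0>0$ with $\int_{B_\rho(z)}h^2\om_0\leq C\rho^\ga$ for all $z\in D$ and $\rho\leq\rho_0$. Then $\psi$ either vanishes near $z_0$, or has no zero in some punctured neighbourhood of $z_0$.
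\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:sim}]
Define the matrix function $\Gamma:=(\dd_{\bar z}\psi)\psi^*/|\psi|^2$ where $\psi\neq0$, and $\Gamma:=0$ elsewhere. Then $\dd_{\bar z}\psi=\Gamma\psi$ and $|\Gamma|\leq h$ almost everywhere. Let $D':=B_r(z_0)$, with $r$ small. Summing over dyadic annuli gives
\[\sup_{z\in D'}\int_{D'}\frac{h(\zeta)}{|z-\zeta|}\,\om_0\leq Cr^{\ga/2}.\]
Let $\mathcal T$ be the Cauchy transform on $D'$, so that $\dd_{\bar z}\mathcal T$ is the identity. For small $r$, the operator $\Xi\mapsto\mathcal T(\Xi\Gamma)$ on bounded matrix functions has norm at most $\frac13$. So the equation $\Xi=1-\mathcal T(\Xi\Gamma)$ has a solution with $|\Xi-1|\leq\frac12$. Since $\Xi\Gamma\in L^2$, we have $\Xi\in W^{1,2}(D')$, and $\dd_{\bar z}(\Xi\psi)=0$. Thus $\Xi\psi$ agrees almost everywhere with a holomorphic map $\Psi$. By continuity, $\frac12|\psi|\leq|\Psi|\leq\frac32|\psi|$ everywhere on $D'$. The lemma follows.
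\end{proof}

\end{document}
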